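\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\df}[1]{\textbf{\boldmath #1}}

\title[Polluted Bootstrap Percolation: a Short Proof]
{Polluted Bootstrap Percolation \\ with Threshold Two: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{bootstrap percolation; random environment; stepped surface}
\subjclass[2020]{60K35; 82B43}

\begin{document}

\begin{abstract}
Let each site of $\Z^d$ be independently closed with probability $q$ or
initially occupied with probability $p$, and let occupation spread to any
non-closed site with two occupied neighbors. Gravner and Holroyd proved that
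for $d\geq 3$ the final density tends to $1$ as $(p,q)\to(0,0)$. We give a
short self-contained proof, which yields the lower bound $1-512q$ for every
$p>0$. A single stepped surface avoids all closed sites, and a finite nucleus
grows to fill that surface. No renormalization is needed.
\end{abstract}

\maketitle

\section{Introduction}

Bootstrap percolation describes the growth of an occupied set from scattered
random seeds. This note concerns the survival of that growth when a small
proportion of the sites can never be occupied.

Fix $p,q\geq 0$ with $p+q\leq 1$. Independently of the others, each \df{site}
of $\Z^d$ is \df{closed} with probability $q$, a \df{seed} with probability
$p$, and otherwise neither. The sites that are not closed, seeds included, are
\df{open}. At time $0$ the \df{occupied} sites are the seeds, and occupation is
permanent. Under the \df{standard} rule with \df{threshold} $r$, an open site
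$x$ joins the occupied set one time step after at least $r$ of its neighbors
$x\pm e_1,\ldots,x\pm e_d$ are occupied, where the $e_i$ are the coordinate
vectors. The \df{modified} rule requires instead occupied neighbors in at least
$r$ different coordinate directions. The \df{final density} is the probability
that the origin is eventually occupied.

When $q=0$ and $r\leq d$, the final density is $1$ for every $p>0$, by theorems
of van Enter \cite{vE} and Schonmann \cite{Sch}. Closed sites were first
considered by Gravner and McDonald \cite{GM}. They showed, for the standard
rule with $d=r=2$, that as $(p,q)\to(0,0)$ the final density tends to $1$ if
$q/p^2$ stays below a small constant, and to $0$ if it stays above a large one.
Gravner and Holroyd \cite{GH} discovered that in higher dimensions the relative
size of $p$ and $q$ is irrelevant. We give a new proof of their theorem, in the
following quantitative form.

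\begin{thm}\label{main}
Let $d\geq 3$ and $r=2$, and use either the standard or the modified rule.
Whenever $p>0$,
\[
\P\left(\begin{array}{c}
\text{\rm the origin lies in an infinite connected}\\
\text{\rm set of eventually occupied sites}
\end{array}\right)\geq 1-512\,q .
\]
In particular, this probability and the final density both tend to $1$ as
$(p,q)\to(0,0)$ with $p>0$.
\end{thm}

The last sentence is \cite[Theorem 1]{GH}. The only outside facts in our proof
are the Borel--Cantelli lemma and the ergodicity of product measure: for an
i.i.d.\ configuration on $\Z^3$, an event invariant under a nonzero translation
has probability $0$ or $1$.

\subsection*{Background}

The theorem of Gravner and Holroyd settles the case $r=2$ of a conjecture of
Morris \cite{Mor} about all thresholds $r<d$. It is also the main input to the
lower bound for $d=r=3$ of Gravner, Holroyd and Sivakoff \cite{GHS}. For more
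recent work on the case $r=d$, see \cite{DYZ,GHLS}.

The only earlier proof that we know is the original one. It builds open
surfaces, called curtains, along which occupation advances in one coordinate
direction. A finite nucleus does not suffice to fill a curtain. The proof
therefore cuts out pieces of curtains at a scale depending on $p$, stretches
and rotates them so that they cross, and shows that occupation passes from each
piece to the next. It concludes with domination by product measure, comparison
with oriented percolation, and sprinkling.

We keep two ideas from \cite{GH}. One is to grow along an open surface chosen
without looking at the seeds. The other is to cross a layer by occupying first
a path and then the sites behind it \cite[Lemma 3]{GH}. As in that paper, the
surface comes from the path-counting method of Dirr, Dondl, Grimmett, Holroyd
and Scheutzow \cite{DDGHS}; see \cite{DSW} for that method above tilted planes.
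Our contribution is a choice of surface on which occupation advances in all six
directions, together with a proof that a finite nucleus can fill it. This makes
the rest of the original construction unnecessary. In its place we use the
classical argument for the unpolluted plane, due to Straley and van Enter
\cite{vE}: enlarge a box one side at a time, and then apply a zero--one law.

Our surface is a stepped surface of the kind familiar from lozenge tilings.
Esnay, Lutfalla and Theyssier \cite{ELT} have extended van Enter's theorem to
rhombus tilings. Their process occupies tiles, whereas ours occupies vertices,
and we do not use their result.

\subsection*{Outline of proof and organization}

By induction on time, a site occupied by the modified rule run on
$\Z^3\times\{0\}^{d-3}$ alone is also occupied by either rule on $\Z^d$. Also,
Theorem~\ref{main} says nothing if $q>1/512$. So from now on we use the
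modified rule with $d=3$, $r=2$ and $q\leq 1/512$.

In Section~\ref{sec-sheets} we push the plane $x_1+x_2+x_3=0$ in the direction
$(1,1,1)$ until it clears all closed sites. The resulting surface meets a large
cube around the origin in an approximate hexagon, with one side on each face of
the cube. In Section~\ref{sec-growth} we show that a large occupied hexagon is
very likely to advance on every side. Section~\ref{sec-nucleation} completes
the proof, and Section~\ref{sec-open} lists two open problems.

\subsection*{Notation and conventions}

We write
\[
h=(1,1,1),\qquad s(x)=x_1+x_2+x_3,\qquad \|x\|=\max_i|x_i| .
\]
Inequalities between sites are coordinatewise, and intervals consist of
integers. Connectivity and components refer to the nearest-neighbor graph. A
\df{path} is any sequence of sites, and its \df{steps} are the successive
differences. A set \df{fills} if each of its sites is eventually occupied.

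\section{Sheets}\label{sec-sheets}

We first state the two properties that we need from a surface, and then
construct an open surface that has them.

\begin{defn}
A set $S\subseteq\Z^3$ is a \df{sheet} if the following hold.
\begin{enumerate}
\item[(S1)] If $\{i,j,k\}=\{1,2,3\}$, and $E\subseteq S$ has the form $\{x\}$
or $\{x,x-e_k\}$, then $E+e_i\subseteq S$ or $E-e_j\subseteq S$.
\item[(S2)] All but finitely many $x\in S$ satisfy $|s(x)|\leq\|x\|/3$.
\end{enumerate}
\end{defn}

Permuting the coordinates takes sheets to sheets. So does the map
$x\mapsto -x$, which exchanges the roles of $i$ and $j$ in (S1).

Borrowing terminology from \cite{GH}, call a finite path \df{permissible} if
each of its steps is either
\begin{itemize}
\item a \df{free} step $-e_1$, $-e_2$ or $-e_3$, taken from any site; or
\item a \df{taxed} step $h$, taken from a closed site.
\end{itemize}
Let $H=\{x:s(x)\leq 0\}$, and let $A\supseteq H$ be the set of endpoints of
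permissible paths that start in $H$. Define
\begin{equation}\label{surface}
S=\{x\in A: x+h\notin A\}.
\end{equation}

\begin{prop}\label{sheet}
The set $S$ in \eqref{surface} is almost surely a sheet of open sites, and
$\P(0\in S)\geq 1-512q$.
\end{prop}

\begin{proof}
If $x\in A$ is closed then $x+h\in A$. Hence all sites of $S$ are open.

Because of the free steps, $A$ is a down-set: if $y\leq z\in A$ then $y\in A$.
Let $x$ and $E$ be as in (S1). Suppose that $x+e_i\in A$. Then every $y\in E$
has
\[
y+e_i\leq x+e_i\in A\qquad\text{and}\qquad y+e_i+h\geq y+h\notin A,
\]
so $E+e_i\subseteq S$. Suppose instead that $x+e_i\notin A$. Then every
$y\in E$ has
\[
y-e_j\leq y\in A\qquad\text{and}\qquad y-e_j+h=y+e_k+e_i\geq x+e_i\notin A,
\]
so $E-e_j\subseteq S$. This proves (S1).

Now fix a site $x$ with $s(x)>0$. If $x\in A$, then erasing loops gives a
permissible path from $H$ to $x$ with distinct sites. If it has $t$ taxed and
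$f$ free steps, then $s(x)\leq 3t-f$. Thus $t\geq s(x)/3$, and the length $t+f$
is less than $4t$. A path ending at $x$ is determined by its steps, so for each
$t$ there are at most $\sum_{n<4t}4^n<256^t$ candidates. Each is permissible
with probability $q^t$. Since $256q\leq 1/2$,
\begin{equation}\label{tail}
\P(x\in A)\leq\sum_{t\geq s(x)/3}(256q)^t\leq 2\,(256q)^{s(x)/3}.
\end{equation}
As $0\in A$, taking $x=h$ gives $\P(0\notin S)=\P(h\in A)\leq 512q$.

If $s(x)>\|x\|/3$, then the bound \eqref{tail} is at most $2^{1-\|x\|/9}$,
which is summable over $\Z^3$. By the Borel--Cantelli lemma, almost surely only
finitely many such sites lie in $S$. In the other direction, every $x\in S$ has
$x+h\notin H$, and so $s(x)\geq -2$. This proves (S2).
\end{proof}

\section{Growth}\label{sec-growth}

Throughout this section $S$ is a fixed, non-random sheet, all of whose sites
are open. The states of the sites outside $S$ play no role.

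\begin{prop}\label{growth}
If the sites of $S$ are seeds independently with probability $\rho>0$, then $S$
fills with positive probability.
\end{prop}

Choose $N\geq 1$ so large that the inequality in (S2) holds for all $x\in S$
with $\|x\|>N$, and
\begin{equation}\label{choice}
\sum_{n>N}6\,(2n+1)^2(1-\rho)^{n/3}<1.
\end{equation}
For each $n>N$ in turn, enlarge the box $[-n+1,n-1]^3$ to $[-n,n]^3$ in six
stages, moving one side outward at each stage in some fixed order. We call the
set $F$ added at a stage a \df{face} of \df{radius} $n$. If $Q$ is the box just
before $F$ is added, then the \df{wall} of $F$ is the set $W$ of sites in
$S\cap F$ that have a neighbor in $S\cap Q$. See Figure~\ref{fig-face}.

\begin{lemma}\label{face}
Let $F$ be a face of radius $n>N$, with $Q$ and $W$ as above.
\begin{enumerate}[\rm(i)]
\item Every component of $W$ has at least $n/3$ sites.
\item If $S\cap Q$ fills and every component of $W$ contains a seed, then
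$S\cap F$ fills.
\end{enumerate}
\end{lemma}

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.42]
\draw[gray] (-9.6,1.5)--(-9.6,-9.6)--(1.5,-9.6);
\draw[thick] (-9,0)--(-9,-1)--(-6,-1)--(-6,-2)--(-4,-2)--(-4,-6)--(-2,-6)
  --(-2,-8)--(-1,-8)--(-1,-9)--(0,-9);
\foreach \x/\y in {-9/0,-9/-1,-8/-1,-7/-1,-6/-1,-6/-2,-5/-2,-4/-2,-4/-3,
  -4/-4,-4/-5,-4/-6,-3/-6,-2/-6,-2/-7,-2/-8,-1/-8,-1/-9,0/-9}
  {\fill (\x,\y) circle (0.22);}
\foreach \x/\y in {-9/-2,-8/-3,-7/-4,-6/-5,-5/-6,-4/-7,-3/-8,-2/-9,-8/-2,
  -7/-3,-6/-4,-5/-5,-3/-7,-7/-2,-6/-3,-5/-4,-5/-3}
  {\draw (\x,\y) circle (0.22);}
\draw[->] (-1,-2)--(0.8,-2) node[right] {$e_1$};
\draw[->] (-1,-2)--(-1,-0.2) node[above] {$e_2$};
\end{tikzpicture}
\caption{A sheet cutting across a corner of a top face, seen from above. The
wall (black) rests on sites of the sheet in the layer below, so one seed fills
it. Each white site is then occupied from its neighbors in the directions $e_1$
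and $e_2$.}\label{fig-face}
\end{figure}

\begin{proof}
Coordinate permutations and $x\mapsto-x$ preserve the growth rule, the class of
sheets, and the functions $|s(\cdot)|$ and $\|\cdot\|$. We may therefore assume
that $F$ is a top face. Then $F=I\times J\times\{n\}$ for intervals $I$ and $J$
that contain $[-n+1,n-1]$ and lie in $[-n,n]$, and
\[
W=\{x\in S\cap F: x-e_3\in S\}.
\]
By the choice of $N$,
\begin{equation}\label{strip}
-4n/3\leq x_1+x_2\leq -2n/3\qquad\text{for all }x\in S\cap F.
\end{equation}

(i) Let $x\in W$, and assume by symmetry that $x_1\leq x_2$. Then \eqref{strip}
gives $x_1\leq -n/3$ and $x_2\geq -2n/3$. Apply (S1) repeatedly with
$(i,j,k)=(1,2,3)$, starting from $E=\{x,x-e_3\}$. This gives an infinite path
from $x$ with steps $e_1$ and $-e_2$, each of whose sites $y$ has
$y,y-e_3\in S$. If $y$ is reached in fewer than $n/3$ steps, then
\[
x_1\leq y_1<0\qquad\text{and}\qquad -n<y_2\leq x_2,
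\]
so $y\in F$ and hence $y\in W$. These $\lceil n/3\rceil$ distinct sites all lie
in the component of $x$.

(ii) Every $x\in W$ has the eventually occupied neighbor $x-e_3\in S\cap Q$.
Its neighbors in $W$ lie in the other two coordinate directions, so if one of
them is eventually occupied then so is $x$. Thus each component of $W$ fills,
starting from its seed.

Suppose that some site of $S\cap F$ is never occupied, and choose such a site
$x$ with $x_1+x_2$ maximal. Then $x\notin W$, so $x-e_3\notin S$. Applying (S1)
to $E=\{x\}$, with $j=3$ and $i=1,2$, shows that $x+e_1$ and $x+e_2$ are both
in $S$. They are also in $F$. Indeed, since $x_1,x_2\geq -n$, the upper bound
in \eqref{strip} gives $x_1,x_2\leq n/3<n-1$. By maximality, $x+e_1$ and
$x+e_2$ are eventually occupied. Hence so is $x$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{growth}]
There are six faces of each radius $n>N$, and the wall of each has at most
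$(2n+1)^2$ components. By Lemma~\ref{face}(i), a given component has no seed
with probability at most $(1-\rho)^{n/3}$. So by \eqref{choice}, with positive
probability every component of every wall contains a seed. The walls are
disjoint from $[-N,N]^3$. Hence, independently and again with positive
probability, every site of $S\cap[-N,N]^3$ is a seed. When both events occur,
$S$ fills by Lemma~\ref{face}(ii) and induction over the faces.
\end{proof}

\section{Nucleation}\label{sec-nucleation}

It remains to pass from positive probability to probability one.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $S$ be the random set \eqref{surface}, and let $G$ be the event that $S$
fills. Condition on the set of closed sites. This determines $S$, which is
almost surely an open sheet by Proposition~\ref{sheet}. Conditionally, the open
sites are seeds independently with probability $\rho=p/(1-q)>0$. Thus
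Proposition~\ref{growth} gives $\P(G)>0$.

Translation by $e_1-e_2$ preserves $H$. It therefore commutes with the
construction of $S$, as well as with the dynamics, and leaves $G$ invariant. By
ergodicity, $\P(G)=1$.

Finally, $0\in S$ with probability at least $1-512q$. In that case, repeated
use of (S1) with single sites gives an infinite path in $S$ from $0$, with
steps $e_1$ and $-e_2$. On $G$, all of its sites are eventually occupied.
\end{proof}

\section{Open Problems}\label{sec-open}

\begin{enumerate}[(i)]
\item Can a single surface also handle the thresholds $3\leq r<d$ in Morris's
conjecture? The definition \eqref{surface} makes sense in every dimension.
However, Lemma~\ref{face}(ii) relies on the fact that the plane $s=0$ stays far
from the points of $[-n,n]^3$ with two coordinates equal to $n$. The analogous
statement fails for $d\geq 4$.

\item Take $d=3$ and $r=2$. Is there a value of $q$ at which almost surely no
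nonempty open sheet exists, and yet the final density stays bounded away from
$0$ as $p\to 0$?
\end{enumerate}

\begin{thebibliography}{DDGHS}

\bibitem[DDGHS]{DDGHS}
N.~Dirr, P.~W. Dondl, G.~R. Grimmett, A.~E. Holroyd, and M.~Scheutzow.
Lipschitz percolation.
\emph{Electron. Commun. Probab.}, 15:14--21, 2010.

\bibitem[DSW]{DSW}
A.~Drewitz, M.~Scheutzow, and M.~Wilke-Berenguer.
Asymptotics for Lipschitz percolation above tilted planes.
arXiv:1504.05405.

\bibitem[DYZ]{DYZ}
J.~Ding, P.~Yang, and Z.~Zhuang.
Dynamical random field Ising model at zero temperature.
arXiv:2410.20457.

\bibitem[ELT]{ELT}
S.~Esnay, V.~Lutfalla, and G.~Theyssier.
Bootstrap percolation on rhombus tilings.
arXiv:2409.02520.

\bibitem[GH]{GH}
J.~Gravner and A.~E. Holroyd.
Polluted bootstrap percolation with threshold two in all dimensions.
\emph{Probab. Theory Related Fields}, 175:467--486, 2019.
Numbering as in arXiv:1705.01652.

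\bibitem[GHLS]{GHLS}
J.~Gravner, A.~E. Holroyd, S.~Lee, and D.~Sivakoff.
Polluted modified bootstrap percolation.
arXiv:2503.15746.

\bibitem[GHS]{GHS}
J.~Gravner, A.~E. Holroyd, and D.~Sivakoff.
Polluted bootstrap percolation in three dimensions.
\emph{Ann. Appl. Probab.}, 31(1):218--246, 2021.

\bibitem[GM]{GM}
J.~Gravner and E.~McDonald.
Bootstrap percolation in a polluted environment.
\emph{J. Statist. Phys.}, 87(3-4):915--927, 1997.

\bibitem[Mor]{Mor}
R.~Morris.
Bootstrap percolation, and other automata.
\emph{European J. Combin.}, 66:250--263, 2017.

\bibitem[Sch]{Sch}
R.~H. Schonmann.
On the behavior of some cellular automata related to bootstrap percolation.
\emph{Ann. Probab.}, 20(1):174--193, 1992.

\bibitem[vE]{vE}
A.~C.~D. van Enter.
Proof of Straley's argument for bootstrap percolation.
\emph{J. Statist. Phys.}, 48(3-4):943--945, 1987.

\end{thebibliography}

\end{document}
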